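# Strongly polynomial algorithms for abstract flows and lattice polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic, combinatorial, strongly polynomial algorithm for Hoffman's weighted abstract flow problem. It uses an oracle that returns a most rewarding path inside a given set. For maximum abstract flow this is McCormick's membership oracle, so the result answers his 1996 question about a strongly polynomial algorithm. The same scheme optimizes over Hoffman–Schwartz lattice polyhedra, with no monotonicity assumption. The starting point is an idea of Dahan, Amin and Jaillet: a conservation law forces the paths of zero slack to have a small order-theoretic description.

## 1. The problem and the results

Let $E$ be a set of $m$ elements with capacities $u\ge0$. Let $\mathcal P$ be a finite family in which each member $P$ has a set $S(P)\subseteq E$ and a real reward $r(P)$. We assume $r(P)\le0$ if $S(P)=\emptyset$. Write $y(X)=\sum_{e\in X}y_e$ and $y(P)=y(S(P))$, and let $\chi$ denote incidence vectors. We study the dual pair

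$$\text{(Pack)}\qquad \max\Big\{\sum_P r(P)x_P:\ \sum_P x_P\chi_{S(P)}\le u,\ x\ge0\Big\},$$

$$\text{(Cover)}\qquad \min\{u\cdot y:\ y(P)\ge r(P)\ \text{for all }P,\ y\ge0\}$$

in two classical models.

**Abstract networks** (Hoffman [8]). The members, called *paths*, are nonempty sequences of distinct elements. We also write $P$ for $S(P)$. Let $P_{\le e}$ and $P_{\ge e}$ be the parts of $P$ up to $e$ and from $e$ on. Whenever $e\in P\cap Q$, there are paths

$$R\subseteq P_{\le e}\cup Q_{\ge e},\qquad R'\subseteq Q_{\le e}\cup P_{\ge e}\qquad\text{with}\qquad r(R)+r(R')\ge r(P)+r(Q).\tag{1}$$

Nothing is assumed about the order of the elements in $R$ and $R'$.

**Lattice polyhedra** (Hoffman and Schwartz [9]). The members form a lattice, not necessarily distributive, with three properties:

- $r$ is supermodular.
- $\chi_{S(a\wedge b)}+\chi_{S(a\vee b)}\le\chi_{S(a)}+\chi_{S(b)}$.
- (*Consecutivity*) If $a\le b\le c$, then $S(a)\cap S(c)\subseteq S(b)$.

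### Previous results

Both systems were proved totally dual integral in the 1970s [8, 9], without algorithms.

For abstract networks with $r\equiv1$, McCormick [15] gave a weakly polynomial combinatorial algorithm. It uses a *membership oracle*, which returns a path inside a given set or reports that there is none. He raised the question of a strongly polynomial algorithm and suggested that shortest paths might lead to one. Matuschke [13] gave a partial answer by computing shortest paths from the membership oracle. For general rewards, Martens and McCormick [12] gave a weakly polynomial algorithm that uses a separation oracle.

For lattice polyhedra, the Kornblum–Frank greedy algorithm is strongly polynomial when $r$ is monotone [4]. Fujishige and Peis [6] reduced the case of modular incidence vectors to submodular flow. McCormick and Peis [16] gave the first combinatorial algorithm for the general case, in a framework similar to that of [12].

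General oracle methods for linear programming [5, 1] remove the dependence on $u$. They are not combinatorial, and their bounds still depend on $r$. To my knowledge, no strongly polynomial algorithm of any kind has been given for general rewards in either model.

### New results

A *reward oracle* takes $X\subseteq E$. It returns a member $P$ of maximum reward subject to $S(P)\subseteq X$, together with $S(P)$ and $r(P)$, or reports that there is none. For networks it also returns the order of $P$. For lattices, a query may also specify previously returned members as a lower bound or an upper bound on $P$.

*Strongly polynomial* means that the number of oracle calls and arithmetic operations is polynomial in $m$ alone, and that for rational data all numbers keep polynomial size.

**Theorem 1.** For an abstract network given by a reward oracle, optimal solutions $x$ of (Pack) and $y$ of (Cover) can be found in deterministic strongly polynomial time. The solution $x$ uses $O(m)$ paths and is integral if $u$ is. The solution $y$ is integral if $r$ is.

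The algorithm makes $O(m)$ ordinary minimum-cost flow computations and $O(m^3)$ runs of Dijkstra's algorithm, all on $O(m)$ nodes. It also makes $O(m^5)$ abstract shortest-path computations with 0/1 lengths.

**Corollary 2.** The membership oracle suffices when $r(P)=T-t(P)$ with $T\in\mathbb R$ and $t\in\mathbb R^E_{\ge0}$. In particular, maximum abstract flow, minimum abstract cut and maximum abstract flow over time have combinatorial strongly polynomial algorithms under that oracle.

*Proof.* The paths inside $X$ form an abstract network, so tool (T1) below implements the reward oracle. Maximum flow and minimum cut are the case $T=1$, $t=0$. By [11], a maximum flow over time with horizon $T$ and transit times $t$ is obtained by repeating an optimal solution of (Pack) over time. ∎

**Theorem 3.** For a lattice polyhedron given by a reward oracle, (Pack) and (Cover) can be solved by a deterministic, combinatorial, strongly polynomial algorithm. The support and integrality guarantees of Theorem 1 hold.

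For networks, the reward oracle is the most-violated-constraint oracle of [14] restricted to weights $0$ and $\infty$. I do not claim these bounds for general rewards under the oracles of [12] or [16]. Section 8 shows that a bare separation oracle cannot suffice.

### Method and tools

Dahan, Amin and Jaillet [2] study maximal chains of a poset whose requirements obey a conservation law. They show that the chains of zero slack are closed under exchanging tails and therefore generate a poset. Their algorithm works on that poset and recomputes it as the slacks change.

We apply this idea to (1). Once every $y_e$ is forced to be at least an infinitesimal $\varepsilon$, the tight paths are exactly the paths of an ordinary acyclic network. Consequently, the face of (Cover) determined by the current flow is described by $O(m^2)$ difference constraints, which the oracle can compute.

The outer loop combines capacity scaling [3], Orlin's idea that large flow values cannot vanish [17], and a counting lemma of Goemans (see [18]). The lattice case also uses the idea of obtaining a submodular flow from a chain [6].

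We use three published tools.

- **(T1)** For nonnegative element lengths, a shortest path of an abstract network can be found from a membership oracle by a combinatorial strongly polynomial algorithm [13].
- **(T2)** Minimum-cost circulations and optimal potentials can be found by a combinatorial strongly polynomial algorithm. They are integral for integral data [17].
- **(T3)** Submodular function minimization [10, 19] and minimum-cost submodular flow [7] have combinatorial strongly polynomial algorithms. The function is given by a value oracle on a ring family, and the ring family is given by its preorder. The flow is integral for integral data.

## 2. Preliminaries

**Preprocessing.** Delete the elements of capacity zero and all members containing them. The axioms are preserved. At the end, give each deleted element the value $y_e=\max(0,\max_P r(P))$, taken over the original family. If no element or no member remains, the problem is trivial.

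Otherwise add a new element $e_0$ to every member, as the first element in the case of paths. Give it capacity one more than the sum of all other capacities. For lattices, then adjoin a new bottom $\bot$ and a new top $\top$, both with empty set and reward $0$. The axioms are again preserved, and the new oracle is immediate from the old one. From now on $E$ includes $e_0$, so $m\ge2$ and $u>0$.

**Perturbation.** For lattices, put $\varepsilon=0$. For networks, let $\varepsilon>0$ be such that $m\varepsilon$ is smaller than every positive difference of two rewards. Section 7 explains why the algorithm need not know $\varepsilon$. Let

$$Y=\{y:\ y(P)\ge r(P)\ \text{for all }P,\quad y_e\ge\varepsilon\ \text{for all }e\}.$$

A *constraint* is either a member or a *bound* $y_e\ge\varepsilon$. The set of that bound is $\{e\}$.

A *state* consists of a point $y\in Y$ and nonnegative weights on constraints that are tight at $y$. For lattices, the weighted members must form a chain that avoids $\bot$ and $\top$. The *load* $w\in\mathbb R^E$ of a state is the weighted sum of the incidence vectors of its constraints. Our goal is a state with load $u$.

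**Lemma 4.** In a network, let $X,Z\subseteq E$. One application of (T1) finds a path $R\subseteq X$ maximizing $r(R)-\varepsilon|R\cap Z|$, if $X$ contains a path.

*Proof.* By the choice of $\varepsilon$, we must minimize $|R\cap Z|$ among the paths of maximum reward in $X$. If $P$ and $Q$ are such paths, then so are $R$ and $R'$ in (1). These paths therefore form an abstract network. A membership query for $X'\subseteq X$ is answered by calling the reward oracle on $X'$ and comparing rewards. ∎

**An initial state.** Find a member $P^*\notin\{\bot,\top\}$ maximizing $r(P)-\varepsilon|S(P)\setminus\{e_0\}|$, and call the maximum $\mu$. Put $y_{e_0}=\max(\varepsilon,\mu)$, and put $y_e=\varepsilon$ for $e\ne e_0$. Give weight $1$ to the bound of each $e\ne e_0$. Give weight $1$ to $P^*$ if it is tight, and otherwise to the bound of $e_0$. The load is positive on every element.

## 3. Tight paths form an ordinary network

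This section concerns networks. Every $y\in Y$ is strictly positive.

**Lemma 5.** Let $P,Q$ be tight at $y\in Y$, and let $e\in P\cap Q$. Then the sequence $P_{\le e}$ followed by $Q_{>e}$ is a tight path.

*Proof.* Take $R,R'$ from (1). Then

$$r(P)+r(Q)\le r(R)+r(R')\le y(R)+y(R')\le \big(y(P_{\le e})+y(Q_{>e})\big)+\big(y(Q_{\le e})+y(P_{>e})\big).$$

The last expression equals $r(P)+r(Q)$, so equality holds throughout. Hence $R$ is tight. Since $y>0$, the sets $P_{\le e}$ and $Q_{>e}$ are disjoint and their union is $R$.

This disjointness holds for any two tight paths and any common element. Thus any two tight paths order their common elements in the same way. So $R$ agrees with $P$ on $P_{\le e}$ and with $Q$ on $Q_{\ge e}$. This determines its order. ∎

Take a node $o$ and two nodes $e^-,e^+$ for each $e\in E$. Represent a path $(e_1,\dots,e_k)$ by the directed cycle

$$o,\ e_1^-,e_1^+,\ \dots,\ e_k^-,e_k^+,\ o.$$

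Represent the bound of $e$ by the cycle $e^-,e^+,e^-$. The arcs $e^-\to e^+$ are *element arcs*, and all other arcs are *links*. The links $e^+\to e^-$ are *bound links*. Let $G(y)$ be the union of the cycles of the constraints tight at $y$.

**Lemma 6.** Let $y\in Y$.

(a) Every walk in $G(y)$ from $o$ to its first return to $o$ that uses no bound link represents a tight path.

(b) Every simple directed cycle of $G(y)$ represents a tight constraint.

*Proof.* Consider a walk that avoids $o$ and the bound links and traverses the element arcs of $e_1,\dots,e_k$. Each pair $e_i,e_{i+1}$ is consecutive on some tight path. By Lemma 5 and induction, one tight path contains $e_1,\dots,e_k$ consecutively. In particular, these elements are distinct.

If $o\to e_1^-$ and $e_k^+\to o$ are links of $G(y)$, two further applications of Lemma 5 show that $(e_1,\dots,e_k)$ is itself a tight path. This proves (a).

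Distinctness shows that every cycle without a bound link passes through $o$. A simple cycle using $e^+\to e^-$ must continue along the only arc leaving $e^-$, so it represents a bound. This proves (b). ∎

By cycle decomposition, we may therefore store the weights of a state as a nonnegative circulation $f$ in $G(y)$. The load $w_e$ is the flow on $e^-\to e^+$. We never compute all of $G(y)$.

## 4. The scaling algorithm

The *coordinates* of a state are its link flows (for networks) or its weights (for lattices). Given $\Delta>0$, call a state *$j$-granular* if each coordinate is a multiple of $\Delta$ or is at least $j\Delta$. This property of numbers is preserved under addition. If $j\ge1$, every positive coordinate is at least $\Delta$.

For lattices, we always discard members of weight zero. We also merge neighbours in the chain that have equal sets, adding their weights. By consecutivity, each element enters and leaves the chain at most once. So the chain has fewer than $2m$ members.

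The algorithm has two operations.

**Lemma 7 (Fit).** Given a state with load $w>0$, one application of (T2) yields a list of at most $3m$ constraints tight at $y$, whose sets cover $E$. For lattices, its members form a chain. It also yields nonnegative weights on this list, with load $\hat w$, such that $\sigma=\|u-\hat w\|_1$ satisfies

$$\sigma\le\|u-w\|_1\qquad\text{and}\qquad \sigma=u\cdot d\ \text{ for some }d\in\{0,\pm1\}^E.$$

The weights are integral if $u$ is.

*Proof.* For networks, minimize $\|u-\hat w\|_1$ over the nonnegative circulations in the support of $f$. For lattices, minimize it over nonnegative weights on the currently weighted constraints. The current weights are feasible, so $\sigma\le\|u-w\|_1$.

Both problems have the form

$$\min\{\mathbf 1\cdot(\xi+\eta):\ Az=0,\ \ Bz+\xi-\eta=u,\ \ z,\xi,\eta\ge0\}.$$

For networks, $A$ is a node–arc incidence matrix and $B$ consists of unit rows. For lattices, $A$ is absent, and $B$ is a matrix with consecutive ones in each row, extended by unit columns. In both cases the whole matrix is totally unimodular. So the dual has an integral optimum. Its variables $d$ for the second block satisfy $|d_e|\le1$, and its value is $u\cdot d$.

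For networks this is a minimum-cost circulation problem: replace each element arc by an arc of capacity $u_e$ and cost $-1$, and a parallel uncapacitated arc of cost $1$. For lattices it is the dual of such a problem, with the partial sums of the chain weights as potentials. So (T2) applies.

For lattices, the currently weighted constraints form the required list.

For networks, while the links with positive flow contain an undirected cycle, push flow around it until one link becomes empty. This does not change the load, and at most $2m$ positive links remain. Now decompose the circulation into cycles. Each removed cycle empties a link, because an element arc carries at least as much flow as any link entering it. This gives at most $2m$ constraints. Finally, for each $e$, add with weight zero a cycle through $e^-\to e^+$ in the support of the old circulation. ∎

**Lemma 8 (Step).** Suppose we are given a $j$-granular state with $j\ge1$ and load $w>0$, an element $g$, and a sign $\tau\in\{\pm1\}$. Then a $(j-1)$-granular state with load $w+\tau\Delta\chi_g$ can be computed in strongly polynomial time.

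Sections 5 and 6 prove this lemma.

**The algorithm.** Put $N=4m^2$. Start from the initial state and repeat the following phase.

1. Apply Fit. If $\sigma=0$, stop.
2. Put $\Delta=\sigma/m^2$. Replace each weight on the list that is below $N\Delta$ by the least *positive* multiple of $\Delta$ that is at least as large.
3. While some $g$ has $|u_g-w_g|>\Delta$, apply Step to move $w_g$ towards $u_g$.

After line 2 the state is $N$-granular. Its load is positive because the list covers $E$. Each weight has risen by at most $\Delta$, so

$$\|u-w\|_1\le\sigma+3m^2\Delta=N\Delta.$$

Each Step lowers this distance by exactly $\Delta$. A phase therefore has at most $N$ Steps, and each starts from a $j$-granular state with $j\ge1$. Loads stay positive, since $w_g$ is lowered only when $w_g-\Delta>u_g$.

At the end of the phase, $\|u-w\|_1\le m\Delta=\sigma/m$. So the next value of $\sigma$ is at most $\sigma/m$.

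**Lemma 9.** At most $3m+2$ phases have $\sigma>0$.

*Proof* (Goemans's argument). Suppose that $\sigma_k=u\cdot d_k>0$ for $k=1,\dots,K$. The polyhedron

$$\{v\ge0:\ v\cdot(d_k-m\,d_{k+1})\ge0\ \text{for }k<K,\quad v\cdot d_K=1\}$$

contains $u/\sigma_K$, so it has a vertex $v$. Its coefficients are integers of absolute value at most $m+1$. Cramer's rule gives $v_e\le m!\,(m+1)^m\le m^{3m}$. Hence $m^{K-1}\le v\cdot d_1\le m^{3m+1}$. ∎

The algorithm thus reaches load $u$ after $O(m)$ Fits and $O(m^3)$ Steps.

## 5. Proof of Lemma 8 for networks

Let $F$ be the support of the circulation $f$. Call a constraint *used* if its cycle lies in $F$. By Lemma 6, used constraints are tight.

Call $e$ *active* if it lies on a used path, and fix one such path $Q^e$. Let $Z$ be the set of inactive elements. Since $w>0$, each $e\in Z$ has a used bound, so $y_e=\varepsilon$.

If $g\in Z$, change the flow on its bound cycle by $\tau\Delta$ and stop. Assume from now on that $g$ is active.

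### An auxiliary shortest-path problem

Let $V$ consist of $o$ and the nodes $e^\pm$ of the active elements. A *tail* is $o$ or a node $e^+\in V$. A *head* is $o$ or a node $e^-\in V$. Define

$$A_o=B_o=\emptyset,\qquad A_{e^+}=Q^e_{\le e},\qquad B_{e^-}=Q^e_{\ge e}.$$

Thus $A_\alpha$ describes a walk in $F$ from $o$ to $\alpha$, and $B_\beta$ describes one from $\beta$ to $o$.

For each tail $\alpha$ and each head $\beta\ne\alpha$, use Lemma 4 to compute

$$\psi(\alpha,\beta)=\max\{r(R)-\varepsilon|R\cap Z|:\ R\subseteq A_\alpha\cup Z\cup B_\beta\}$$

and a maximizer $R_{\alpha\beta}$. Skip the pair if there is no such path.

Build a digraph $D$ on $V$ with three types of arcs:

1. For each such pair, an arc $\alpha\to\beta$ of length $\ell(\alpha,\beta)=y(A_\alpha)+y(B_\beta)-\psi(\alpha,\beta)$.
2. For each active $e$, an arc $e^+\to e^-$ of length $y_e-\varepsilon$.
3. For each link of $F$ with both ends in $V$, the reverse arc, of length $0$.

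All lengths are nonnegative, since $\ell(\alpha,\beta)\ge y(R_{\alpha\beta})-r(R_{\alpha\beta})$. The digraph is strongly connected, since arcs of types 2 and 3 traverse the cycle of each $Q^e$ backwards.

Let $(v_0,v_1)=(g^+,g^-)$ if $\tau=1$, and $(v_0,v_1)=(g^-,g^+)$ if $\tau=-1$. Let $p(v)$ be the distance from $v_0$ to $v$ in $D$. Define

$$y'_e=y_e+p(e^+)-p(e^-)\quad(e\text{ active}),\qquad y'_e=\varepsilon\quad(e\in Z).$$

The arcs of type 2 give $y'_e\ge\varepsilon$ for all $e$.

### Used constraints stay tight

We claim that $p(\alpha)=p(\beta)$ for each link $\alpha\to\beta$ of $F$ with ends in $V$. Its reverse has length zero, so it suffices to find a forward arc of length zero.

For a bound link, the arc of type 2 has length zero. For any other link, Lemma 6(a) shows that $A_\alpha$ followed by $B_\beta$ is a tight path. This path avoids $Z$, so $\ell(\alpha,\beta)=0$. This proves the claim.

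By telescoping, every used constraint is tight at $y'$. Telescoping also gives

$$(y'-y)(A_\alpha)+(y'-y)(B_\beta)=p(\alpha)-p(\beta).\tag{2}$$

Since $p$ is a distance function, every arc of type 1 therefore satisfies

$$y'(A_\alpha)+y'(B_\beta)-\psi(\alpha,\beta)=\ell(\alpha,\beta)+p(\alpha)-p(\beta)\ge0.\tag{3}$$

Equality holds if the arc lies on a shortest path from $v_0$.

### The point $y'$ belongs to $Y$

Suppose not. Let $\theta\in[0,1)$ be largest such that $\bar y=(1-\theta)y+\theta y'$ lies in $Y$. Then some path $P$ is tight at $\bar y$ and has $(y'-y)(P)<0$.

Let $e_1,\dots,e_k$ be the active elements of $P$, in order. There is at least one. The number $(y'-y)(P)$ is the sum of $p(\alpha)-p(\beta)$ over the pairs

$$(o,e_1^-),\ (e_1^+,e_2^-),\ \dots,\ (e_k^+,o).$$

So one of these pairs has $p(\alpha)<p(\beta)$.

The graph $G(\bar y)$ contains both $F$ and the cycle of $P$. Follow $A_\alpha$, then $P$ from $\alpha$ to $\beta$, and then $B_\beta$. By Lemma 6(a), this gives a path $R$ that is tight at $\bar y$. Its middle part lies in $Z$, so $R\subseteq A_\alpha\cup Z\cup B_\beta$. By (2) and (3),

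$$r(R)-\varepsilon|R\cap Z|=\bar y(A_\alpha)+\bar y(B_\beta)>y'(A_\alpha)+y'(B_\beta)\ge\psi(\alpha,\beta).$$

This contradicts the definition of $\psi$. Hence $y'\in Y$.

### Augmenting the flow

Let $\Pi$ be a shortest path from $v_0$ to $v_1$ in $D$. For an arc of type 2 on $\Pi$, the corresponding bound is tight at $y'$.

For an arc $\alpha\to\beta$ of type 1 on $\Pi$, put $R=R_{\alpha\beta}$. Equality in (3) gives

$$r(R)=y'(A_\alpha)+y'(B_\beta)+\varepsilon|R\cap Z|\ge y'(R)\ge r(R).$$

So $R$ is tight at $y'$. Since $y'>0$, we also have

$$\chi_{R\setminus Z}=\chi_{A_\alpha}+\chi_{B_\beta}.\tag{4}$$

Let $F'\subseteq G(y')$ be $F$ together with the cycles of these bounds and paths. The *residual graph* consists of the links of $F'$ and the reverses of the links of $F$.

We claim that the residual graph contains a path from $v_0$ to $v_1$. The arcs of $\Pi$ of types 2 and 3 are already residual arcs.

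For an arc $\alpha\to\beta$ of type 1, take a unit flow around the cycle of $R_{\alpha\beta}$. Subtract unit flows along the walks $A_\alpha$ and $B_\beta$. The result is a signed flow of value one from $\alpha$ to $\beta$, with these properties:

- By (4), it vanishes on the element arcs of active elements.
- It is negative only on links of $F$.
- It is positive only on links of $F'$ and on arcs $e^-\to e^+$ with $e\in Z$. Each arc of the latter kind is parallel to the reverse of a bound link of $F$.

Flow decomposition now gives a residual path from $\alpha$ to $\beta$. This proves the claim.

Push $\Delta$ along a simple residual path from $v_0$ to $v_1$, and change the flow on $g^-\to g^+$ by $\tau\Delta$. Each link flow changes by $0$ or $\pm\Delta$. A link whose flow decreases had flow at least $\Delta$.

The result is a nonnegative, $(j-1)$-granular circulation in $G(y')$ with load $w+\tau\Delta\chi_g$. We used $O(m^2)$ applications of Lemma 4 and one run of Dijkstra's algorithm. ∎

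## 6. Proof of Lemma 8 for lattices

Here $\varepsilon=0$. Write the weighted chain, with the two ends added, as

$$\bot=c_0<c_1<\dots<c_k<c_{k+1}=\top.$$

Put $S_i=S(c_i)$, and let $s_e$ be the weight of the bound of $e$. Call $e$ *active* if it lies in some $S_i$, and let $Z$ be the set of inactive elements. Each $e\in Z$ has $s_e>0$ and $y_e=0$.

If $s_g>0$, change $s_g$ by $\tau\Delta$ and stop. Assume that $s_g=0$. Then $g$ is active.

### The current face is a submodular flow polyhedron

For $0\le i\le k$, put

$$V_i=\{e^-:e\in S_{i+1}\setminus S_i\}\cup\{e^+:e\in S_i\setminus S_{i+1}\}.$$

By consecutivity, these sets partition $V=\{e^-,e^+:e\text{ active}\}$. For $U\subseteq V_i$, define

$$X_i(U)=(S_i\setminus\{e:e^+\in U\})\cup\{e:e^-\in U\},$$

$$h_i(U)=\max\{r(a):\ c_i\le a\le c_{i+1},\ S(a)\subseteq X_i(U)\cup Z\}.$$

An empty maximum is $-\infty$. One oracle call evaluates $h_i(U)$.

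Feasibility of $y$ gives $h_i(U)\le y(X_i(U))$. Since the chain is tight, $h_i(\emptyset)=r(c_i)$ and $h_i(V_i)=r(c_{i+1})$.

*The function $h_i$ is supermodular.* Let $a$ and $a'$ attain $h_i(U)$ and $h_i(U')$. Every element of $S(a\vee a')$ lies in $S(a)$ or $S(a')$. If it also lies in $S_i$, then by consecutivity it lies in both. Hence

$$S(a\vee a')\subseteq X_i(U\cup U')\cup Z.$$

The same argument with $S_{i+1}$ gives $S(a\wedge a')\subseteq X_i(U\cap U')\cup Z$. Supermodularity of $r$ proves the assertion.

In particular, the sets on which $h_i$ is finite form a ring family. Its preorder is computable. Adding a node $e^-$ or removing a node $e^+$ preserves finiteness. So some set in the family contains $v$ but not $v'$ if and only if $h_i$ is finite on $(V_i^-\cup\{v\})\setminus\{v'\}$. Here $v\ne v'$, and $V_i^-$ is the set of nodes $e^-$ in $V_i$.

For $U\subseteq V$ and $z\in\mathbb R^E$, put

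$$H(U)=\sum_{i=0}^k\big(h_i(U\cap V_i)-r(c_i)\big),\qquad \partial z(U)=\sum_{e^-\in U}z_e-\sum_{e^+\in U}z_e.$$

Then $H$ is supermodular and $H(\emptyset)=H(V)=0$. Consider the submodular flow system

$$z\ge0,\qquad z_e=0\ \text{ if }s_e>0,\qquad \partial z(U)\ge H(U)\ \text{ for all }U\subseteq V.\tag{5}$$

The inequalities for $V_0\cup\dots\cup V_{i-1}$ and for its complement say that $z(S_i)=r(c_i)$. Whenever these equations hold,

$$\partial z(U)-H(U)=\sum_{i=0}^k\Big(z(X_i(U\cap V_i))-h_i(U\cap V_i)\Big).\tag{6}$$

It follows that $y$ satisfies (5). Taking $U\subseteq V_i$ shows that every term of (6) is nonnegative for every solution of (5).

*Every solution $z$ of (5) lies in $Y$.* Put $\delta(a)=z(S(a))-r(a)$. This function is submodular and vanishes on the chain.

If $c_i\le a\le c_{i+1}$, consecutivity gives

$$S_i\cap S_{i+1}\subseteq S(a)\setminus Z\subseteq S_i\cup S_{i+1}.$$

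So $S(a)\setminus Z=X_i(U)$ for some $U\subseteq V_i$, and therefore $\delta(a)\ge0$.

For arbitrary $a\ge c_i$, use downward induction on $i$. The case $i=k$ has just been covered. For $i<k$,

$$\delta(a)\ge\delta(a\wedge c_{i+1})+\delta(a\vee c_{i+1})\ge0.$$

The case $i=0$ covers all members.

### Moving the point

Use (T3) to find a solution $y'$ of (5) that minimizes $\tau y'_g$. The minimum exists because $g$ lies in a tight member of the chain. All weighted constraints remain tight at $y'$.

If $\tau=1$ and $y'_g=0$, give the bound of $g$ weight $\Delta$ and stop. Assume that this is not the case.

Call $U\subseteq V$ *tight* if $\partial y'(U)=H(U)$. Tight sets are closed under union and intersection, and $V$ is tight. Form a digraph on $V$ with these arcs:

- an *order arc* $v\to v'$ if every tight set containing $v$ contains $v'$;
- for each active $e\ne g$, an arc $e^-\to e^+$ if $s_e=0$, and an arc $e^+\to e^-$ if $y'_e>0$.

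The order arcs are found by submodular function minimization. In this section, let $(v_0,v_1)=(g^-,g^+)$ if $\tau=1$, and $(v_0,v_1)=(g^+,g^-)$ if $\tau=-1$. Let $U$ be the set of nodes reachable from $v_0$. It is a union of tight sets, so it is tight.

We claim that $v_1\notin U$. Otherwise, take a simple path from $v_0$ to $v_1$ and close it with an arc $v_1\to v_0$. Ignoring the order arcs, put $d_e=1$ if this cycle uses $e^-\to e^+$, put $d_e=-1$ if it uses $e^+\to e^-$, and put $d_e=0$ otherwise.

No order arc leaves a tight set $T$. So $\partial d(T)$ equals the number of order arcs of the cycle that enter $T$, which is nonnegative. Hence $y'+\eta d$ satisfies (5) for small $\eta>0$. But $d_g=-\tau$, which contradicts optimality.

Now let $q_e=[e^-\in U]-[e^+\in U]$, where brackets denote indicators. Then $q_g=\tau$, and for active $e\ne g$,

$$q_e=1\ \Rightarrow\ s_e>0,\qquad\qquad q_e=-1\ \Rightarrow\ y'_e=0.\tag{7}$$

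### Moving the weights

Let $b_i$ attain $h_i(U\cap V_i)$, and abbreviate $X_i=X_i(U\cap V_i)$. Every term of (6) vanishes, so

$$y'(X_i)=r(b_i)\le y'(S(b_i))\le y'(X_i).$$

Thus $b_i$ is tight at $y'$, and $y'$ vanishes on $X_i\setminus S(b_i)$.

For $i=0,\dots,k$, move weight $\Delta$ from $c_i$ to $b_i$, ignoring weights on $\bot$ and $\top$. The weighted members still form a chain. Their load changes by $\Delta q'$, where

$$q'=\sum_{i=0}^k(\chi_{S(b_i)}-\chi_{S_i}).$$

Note that $q=\sum_i(\chi_{X_i}-\chi_{S_i})$. So for active $e$ we have $q'_e\le q_e$, with equality if $y'_e>0$. For $e\in Z$ we have $q'_e\le1$, because an element of both $S(b_i)$ and $S(b_{i'})$ with $i<i'$ would lie in $S_{i+1}$.

Give the bounds the new weights

$$s'_e=s_e+\Delta\big(\tau[e=g]-q'_e\big).$$

By (7) and the preceding paragraph, a bound weight decreases only if it was positive, and then by exactly $\Delta$. Also $s'_e=0$ whenever $y'_e>0$.

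We have a state with load $w+\tau\Delta\chi_g$. Each weight has changed by a multiple of $\Delta$ and has decreased by at most $\Delta$. So the state is $(j-1)$-granular. ∎

## 7. Proof of Theorems 1 and 3

**Removing $\varepsilon$.** For networks, run the algorithm with $\varepsilon$ as a symbol. Every number that depends on $\varepsilon$ is obtained by additions and subtractions from $\varepsilon$ and the rewards. It has the form $a+b\varepsilon$, and we compare such numbers lexicographically. Oracle queries involve only sets.

Any finite part of this run agrees with a run for real $\varepsilon$, for all sufficiently small $\varepsilon>0$. Those runs stop within a bound independent of $\varepsilon$, so the symbolic run does too. Let $y^0$ be its final point evaluated at $\varepsilon=0$. For lattices, let $y^0$ be the final point.

**Optimality.** The final state has load $u$. Its member weights $x$ are therefore feasible for (Pack), and its bound weights are the unused capacities. The point $y^0$ is feasible for (Cover), and every weighted constraint is tight at it. So complementary slackness holds.

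We also have $y^0_{e_0}=0$. This is clear if $e_0$ has unused capacity. Otherwise the total member weight exceeds the sum of all other capacities, so some weighted member has set $\{e_0\}$. That member is tight and has reward at most $0$, which again gives $y^0_{e_0}=0$. Dropping $e_0$ thus leaves an optimal pair for the original problem.

**Integrality.** The final weights come from Fit. They have support $O(m)$ and are integral if $u$ is. For networks, $y^0$ is an integer combination of rewards. For lattices, it is integral for integral $r$ by (T3).

**Size of numbers.** Each Fit recomputes the weights from $u$ and a $0/\pm1$ matrix. Within a phase, each coordinate is a sum of such weights plus a polynomially bounded multiple of $\Delta=u\cdot d/m^2$.

For networks, each $y_e$ is an integer combination of $\varepsilon$ and the rewards returned so far. The largest absolute sum of its coefficients grows by a factor $O(m^2)$ per Step, so the coefficients have $O(m^3\log m)$ bits. For lattices, each new point is computed from (5), whose numerical data are sums of $O(m)$ signed rewards.

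The operation counts follow from Sections 4–6. ∎

## 8. Two obstructions

The following example shows that Theorem 1 cannot be obtained by writing down an equivalent small network. It also shows that the choice of oracle matters.

**Proposition 10.** Let $m=4n$.

(a) Abstract networks with $r\equiv1$ give at least $2^{2^n}$ distinct feasible regions for (Cover). So these regions cannot all be encoded by networks or linear programs with polynomially many bits.

(b) Suppose that the oracle only returns some violated path for a query $y\in\mathbb R^E_{\ge0}$, and that no bound on the rewards is supplied. Then every deterministic algorithm for (Cover) needs at least $2^n$ queries on some abstract network.

*Proof.* Use elements $a_i^0,a_i^1,b_i^0,b_i^1$ for $1\le i\le n$. Fix $W\subseteq\{0,1\}^n$. For each $\omega\in W$, include the *long* path

$$L_\omega=(a_1^{\omega_1},\dots,a_n^{\omega_n},\,b_1^{\omega_1},\dots,b_n^{\omega_n}).$$

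Include also all *short* paths

$$(a_1^{v_1},\dots,a_i^{v_i},\,b_i^{v'_i},\dots,b_n^{v'_n})\qquad\text{with }v_i\ne v'_i.$$

Give the short paths reward $M$, and give the long paths any rewards at most $M$.

Suppose that $P$ and $Q$ share an $a$-element $e$. If $Q$ is short, then $P_{\le e}\cup Q_{\ge e}$ is a short path. If $Q$ is long, this set either equals $Q$ or contains a short path. In each case it contains a path of reward at least $r(Q)$. Symmetrically, if $e$ is a $b$-element, the set contains a path of reward at least $r(P)$. Applying this to $(P,Q)$ and to $(Q,P)$ proves (1).

For (a), take all rewards equal to $1$. The set $L_\omega$ contains no other path. So $\chi_{E\setminus L_\omega}$ is feasible exactly when $\omega\notin W$.

For (b), take $W=\{0,1\}^n$ and $u\equiv1$. Answer each of the first $2^n$ queries $y$ with a new long path $L_\omega$, and declare its reward to be an integer greater than $y(L_\omega)$. These answers are consistent with every sufficiently large $M$. No fixed output $y$ is feasible for all such $M$. ∎
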